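\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbf E}
\newcommand{\X}{\mathcal X}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{define}{Definition}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Incentive Compatible Auctions with Private Costs of Money}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study auctions in which a bidder privately knows both her valuation and what it costs her to spend money. Her utility is her value minus a convex function of her payment. This covers hard budgets, interest on borrowed funds, and aversion to risky payments. VCG is not truthful for such bidders, and exact Pareto-optimality is known to be unattainable.

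We show that lotteries restore quasi-linearity. There is one system of payment lotteries, the same for all bidders, under which every bidder acts as a quasi-linear agent with a transformed valuation. Combined with VCG, it gives an auction that is truthful in expectation, obtains a $1/(2e)$ fraction of the optimal liquid welfare, and is Pareto-optimal up to the same factor. The auction uses no prior and no verification of funds. It applies to any number of divisible goods with concave valuations, and to combinatorial auctions with arbitrary valuations.

For indivisible goods, this guarantee measures what bidders would pay for their lotteries. We prove that it cannot hold for the realized bundles. Even with equal public budgets and unlimited computation, no truthful randomized combinatorial auction approximates realized liquid welfare within a factor smaller than the number of bidders. This bound is tight, and answers a question of Dobzinski and Paes Leme for general valuations.
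\end{abstract}

\section{Introduction}
This paper asks what can replace the VCG mechanism when bidders are financially constrained. A bidder who receives value $z$ and pays $P$ has utility $z-c(P)$, where the convex function $c$ is her {\em cost of money}. Models of this kind go back at least to Che and Gale~\cite{che}. A hard budget $B$ is the case where $c(P)=P$ up to $B$ and $c(P)=\infty$ beyond it. A firm that can borrow at rising interest rates has a smoother cost. Both the valuation and the cost are private.

For one good and public hard budgets, Dobzinski {\em et al}~\cite{dln} show that the adaptive clinching auction is truthful and Pareto-optimal, and that no deterministic auction has these properties with private budgets. Bhattacharya {\em et al}~\cite{bcmx} get around this by randomizing payments. They prove that under-reporting a budget never helps, and they deter over-reporting by sometimes collecting the entire reported budget. As they point out, the deterrent needs the utility of exceeding the budget to be $-\infty$. For smoother utilities they rely on proof of funds.

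Exact Pareto-optimality extends to polymatroids with public budgets~\cite{gmp}, and is also attainable for unit-demand bidders~\cite{dg}. For richer preferences there are impossibility theorems, both with budgets~\cite{fiat,dhs} and with other non-quasi-linear utilities~\cite{ks,baisa20,mmp}. Dobzinski and Paes Leme~\cite{dpl} therefore proposed approximating the {\em liquid welfare}, the total amount that the bidders are willing and able to pay. They proved a lower bound of $4/3$ for one divisible good, and asked whether good truthful approximations exist for combinatorial auctions. Lu and Xiao obtained constant factors for one divisible good~\cite{lx15} and for several divisible goods in large markets~\cite{lx17}. Fotakis {\em et al}~\cite{flp} adapted posted-price auctions for submodular and XOS bidders, with ratios that grow with the number of items. These results all concern hard budgets. For general convex costs, Babaioff {\em et al}~\cite{bchil} prove welfare guarantees at certain equilibria of second-price auctions, where truthful bidding is not a dominant strategy.

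\paragraph{Our Results.} We give a dominant-strategy auction for private convex costs and private multi-dimensional valuations (Theorem~\ref{thm:main}). It approximates both liquid welfare and Pareto-optimality within a factor $2e<5.44$. The environment only needs to allow randomizing over allocations and excluding a bidder. As in~\cite{bcmx}, incentive compatibility and voluntary participation hold in expectation over the auction's coins. We know of no earlier constant-factor truthful auction for private convex costs and general valuations.

\paragraph{Quasi-linearity and Randomization.} One would like to charge each bidder the amount of cash that costs her the VCG price in utility. That amount depends on her cost function, so she could lower it by lying. We instead treat a price $p$ as a length of time during which she is at risk. At each moment she posts a {\em stake} $b$ of her choice, and is {\em called} at rate $1/b$. If she is called, she pays the stake and loses her allocation. If she lasts until time $p$, she keeps the allocation for free.

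These rules do not refer to her type, so there is nothing to verify. Moreover, until she is called she has paid nothing. Her best stake therefore depends only on her continuation utility, which consequently obeys an autonomous differential equation. Its solution is $f^{-1}(f(z)-p)$, for a concave function $f$ determined by her cost. She thus ranks pairs of value and price by $f(z)-p$, exactly as a quasi-linear bidder would (Theorem~\ref{thm:ql}).

The construction builds on two earlier ideas. The partial allocation mechanism of Cole {\em et al}~\cite{cgg}, which uses no money, runs VCG on the logarithms of the valuations with public weights. It collects prices by withholding part of each allocation, and leaves everyone a $1/e$ fraction. The all-or-nothing payment comes from~\cite{bcmx}. The new step is to let the bidder choose, and continually revise, her own exchange rate between losing the allocation and losing money. Lotteries were used in a different way, for one good and non-quasi-linear bidders, by Baisa~\cite{baisa17}.

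\paragraph{Indivisible Goods.} A random allocation has two natural liquid welfares. One can compute willingness to pay before the lottery is drawn~\cite{cv,kst} or after~\cite{azar,flp}. For divisible goods our guarantee holds for both. For indivisible goods it holds for the first, and we show that the second cannot be approximated (Theorem~\ref{thm:lower}). With $n$ bidders and enough items, no truthful auction has a better ratio than giving everything to a random bidder. This holds for public, equal, hard budgets and uses no computational assumption. Without budgets, VCG would be exactly optimal.

\paragraph{Organization of the Paper.} Section~\ref{sec:prelim} gives the model and states the theorems. Section~\ref{sec:auction} describes the auction and proves that it is truthful. Section~\ref{sec:eff} bounds its efficiency. Section~\ref{sec:lower} and Appendix~\ref{app:lower} prove the impossibility theorem.

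\section{Preliminaries}\label{sec:prelim}
There are $n$ bidders and a nonempty compact convex set $\X$ of allocations in a Euclidean space. Bidder $i$ has a continuous concave valuation $v_i:\X\to[0,\infty)$. After choosing $x\in\X$, the auctioneer may {\em exclude} any set of bidders. An excluded bidder gets value $0$, and every other bidder $i$ is {\em served} and gets $v_i(x)$.

For divisible goods, $\X$ is the set of feasible divisions. For indivisible goods, $\X$ is the set of lotteries over assignments, and $v_i(x)$ is the expected value of bidder $i$'s bundle. This is linear in $x$, so her values for bundles may be arbitrary nonnegative numbers. Matchings, routings and excludable public projects fit in the same way.

Bidder $i$ also has a cost $c_i:[0,\infty)\to[0,\infty]$. It is convex and lower semicontinuous, with
\[
c_i(0)=0,\qquad 0<c_i'(0_+)<\infty,\qquad \lim_{P\to\infty}c_i(P)/P=\infty .
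\]
If she realizes value $V_i$ and pays $P_i$, her utility is $V_i-c_i(P_i)$. Her private type is $(v_i,c_i)$.

The growth condition serves only to make a best stake exist. Costs of linear growth, such as $c(P)=P$, can be admitted by capping all payments at a public bound $\Lambda$, which amounts to setting $c(P)=\infty$ for $P>\Lambda$. This leaves the optimal liquid welfare unchanged if no bidder would pay more than $\Lambda$ for any allocation.

We use the following properties. Expectations are over the auction's coins only.
\begin{description}
\item[Voluntary Participation (VP):] A truthful bidder has nonnegative expected utility, whatever the others report.
\item[Incentive Compatibility (IC):] Reporting the true $(v_i,c_i)$ maximizes expected utility, whatever the others report.
\item[No Positive Transfers (NPT):] Payments are always nonnegative.
\item[$\gamma$-Pareto-optimality ($\gamma$-PO):] No random outcome gives every bidder and the auctioneer at least $\gamma$ times their expected utility, and one of them strictly more. The auctioneer's utility is the revenue. The competing outcome may use negative payments, with each $c_i$ extended convexly to them.
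\end{description}

\begin{define}
The {\em willingness to pay} of bidder $i$ for value $z$ is $w_i(z)=\max\{P\ge0: c_i(P)\le z\}$. The {\em liquid welfare} of a random outcome is $\sum_i w_i(\E[V_i])$, and its {\em realized liquid welfare} is $\E[\sum_i w_i(V_i)]$. Let $\OPT=\sup_{x\in\X}\sum_i w_i(v_i(x))$.
\end{define}

For a hard budget, $w_i(z)=\min(z,B_i)$, as in~\cite{dpl}. Each $w_i$ is concave, so realized liquid welfare is at most liquid welfare. By Jensen's inequality, $\OPT$ bounds the expected revenue of any auction satisfying (VP), even one that knows the types.

\subsection{Quasi-linearity and its Consequences}
A {\em payment lottery} is a joint distribution of a bidder's nonnegative payment and of whether she is served.

\begin{theorem}[{\bf Quasi-linearity Theorem}]\label{thm:ql}
There are sets $\mathcal L_p$ of payment lotteries, one for each $p\ge0$, with the following property. For every cost $c$ there is an increasing concave bijection $f$ of $[0,\infty)$ such that, for a bidder with cost $c$ and value $z$ for being served:
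\begin{enumerate}
\item If $p\le f(z)$, her maximum expected utility over $\mathcal L_p$ is attained and equals $f^{-1}(f(z)-p)$.
\item If $p>f(z)$, no lottery in $\mathcal L_p$ gives her positive expected utility.
\end{enumerate}
\end{theorem}

This carries truthful mechanisms over from the quasi-linear world. Write $f_i$ for the function associated with $c_i$.

\begin{corollary}\label{cor:reduce}
Take any deterministic mechanism that satisfies (VP), (IC) and (NPT) for quasi-linear bidders with valuations of the form $f_i\circ v_i$. Run it on the reported $f_i\circ v_i$, and replace each price $p_i$ by a lottery in $\mathcal L_{p_i}$ that is best for the reported type. The resulting auction satisfies (VP), (IC) and (NPT) with private costs.
\end{corollary}
\begin{proof}
Fix the other reports, and let $v_i,f_i$ correspond to bidder $i$'s true type. Suppose some report leads to allocation $x$ and price $p$. Whichever lottery in $\mathcal L_p$ is used, her expected utility is at most
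\[
f_i^{-1}\big(\max\{f_i(v_i(x))-p,\,0\}\big).
\]
The truthful report maximizes $f_i(v_i(x))-p$, makes it nonnegative, and attains this bound.
\end{proof}

The {\em staking auction} is the result of applying the corollary to VCG.

\begin{theorem}[{\bf Efficiency Theorem}]\label{thm:main}
With private valuations and private costs, the staking auction satisfies (VP), (IC), (NPT) and $(2e)$-PO. Its liquid welfare is at least $\OPT/(2e)$. For divisible goods, so is its realized liquid welfare.
\end{theorem}

We do not claim that $2e$ is the best constant. The last sentence of the theorem, however, has no analogue for indivisible goods. Call an auction {\em universally truthful} if it is a distribution over deterministic auctions that satisfy (VP), (IC) and (NPT).

\begin{theorem}[{\bf Impossibility Theorem}]\label{thm:lower}
Let $n\ge2$ and $0<\epsilon\le1$. Consider combinatorial auctions with $m$ indivisible items and $n$ bidders, who have monotone valuations and public hard budgets of $1$. For a suitable $m$ of the size stated below, every auction of the stated kind has realized liquid welfare at most $1+\epsilon$ on some instance where a single assignment has liquid welfare $n$.
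\begin{enumerate}
\item Auctions satisfying (VP), (IC) and (NPT), with $m=(n/\epsilon)^{O(n)}$.
\item Universally truthful auctions, with $m=O(n^3\log(n/\epsilon))$.
\end{enumerate}
\end{theorem}

Giving all items to a uniformly random bidder for free is an $n$-approximation, so the best ratio in terms of $n$ is exactly $n$. In terms of $m$, the two lower bounds are $\Omega(\log m/\log\log m)$ and $\Omega((m/\log m)^{1/3})$. The two notions of liquid welfare agree for deterministic auctions, so Theorem~\ref{thm:main} also cannot be derandomized.

\section{The Staking Auction}\label{sec:auction}
We first define the lotteries.

\begin{define}
A {\em schedule} for price $p$ is a measurable function $\beta:(0,p]\to(0,\infty)$ with $1/\beta$ integrable. A clock runs from $0$ to $p$, and the bidder is called at hazard rate $1/\beta(t)$. She survives to time $t$ with probability
\[
s(t)=\exp\Big(-\int_0^t \frac{d\tau}{\beta(\tau)}\Big).
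\]
If called at time $t$, she pays $\beta(t)$ and is excluded. If never called, she is served and pays nothing. The set $\mathcal L_p$ consists of the lotteries given by all schedules for $p$.
\end{define}

Her expected payment and expected utility are
\begin{equation}\label{eq:utility}
\E[P]=\int_0^p s(t)\,dt,\qquad u=s(p)\,z-\int_0^p s(t)\,\frac{c(\beta(t))}{\beta(t)}\,dt .
\end{equation}

Suppose her continuation utility is $h$ and she stakes $b$. A call costs her $h+c(b)$, so she loses utility at rate $(h+c(b))/b$. This suggests the definitions
\begin{equation}\label{eq:rf}
r(h)=\inf_{b>0}\frac{h+c(b)}{b},\qquad f(z)=\int_0^z\frac{dh}{r(h)} .
\end{equation}
For $h>0$, let $b(h)$ be the smallest minimizer. Lemma~\ref{lem:basic} shows that these are well defined.

\subsection{Auction}
The auction is given in Figure~\ref{fig:auction}.

\begin{figure}[htbp]
\centerline{\framebox{\begin{minipage}{5.7in}
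{\sc Staking} Auction
\begin{enumerate}
\item[(I)] From each reported cost $c_i$, compute $r_i$, $f_i$ and $b_i$.
\item[(II)] Choose $x\in\X$ maximizing $\sum_i f_i(v_i(x))$. Let $z_i=v_i(x)$.
\item[(III)] Set $p_i=\max_{y\in\X}\sum_{j\ne i}f_j(v_j(y))-\sum_{j\ne i}f_j(z_j)$.
\item[(IV)] For each bidder $i$, run the lottery with price $p_i$ and schedule
\[
\beta_i(t)=b_i\big(f_i^{-1}(f_i(z_i)-p_i+t)\big).
\]
If $x$ is itself a lottery, draw it independently.
\end{enumerate}
\end{minipage}}}
\caption{The staking auction. Steps (II) and (III) are VCG for the valuations $f_i\circ v_i$, so $0\le p_i\le f_i(z_i)$.}\label{fig:auction}
\end{figure}

For a hard budget $B$, we get $r(h)=1+h/B$, $f(z)=B\ln(1+z/B)$ and $b(h)=B$. The bidder pays her whole budget or nothing, as in~\cite{bcmx}. As $B\to\infty$, we have $f(z)\to z$, the probability of exclusion tends to $0$, and the expected payment tends to $p$, which recovers VCG. For the smooth cost $c(P)=P+P^2/(4B)$, we get $r(h)=1+\sqrt{h/B}$ and $b(h)=2\sqrt{Bh}$. This bidder raises her stake as the clock advances.

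\subsection{Properties}
\begin{lemma}\label{lem:basic}
The following hold for every cost $c$.
\begin{enumerate}
\item The function $r$ is positive, finite, concave, nondecreasing and continuous on $[0,\infty)$, and $h/r(h)$ is nondecreasing. The function $f$ is a continuously differentiable, increasing, concave bijection of $[0,\infty)$.
\item For $h>0$, the minimizer $b(h)$ exists and is nondecreasing. Also $r'(h)=1/b(h)$ almost everywhere.
\item $c(P)\ge r(h)P-h$ for all $h\ge0$ and all $P$, including negative $P$.
\item $h/r(h)\le w(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As an infimum of nondecreasing affine functions, $r$ is concave, nondecreasing and upper semicontinuous. It is therefore continuous, including at $0$, where $r(0)=c'(0_+)>0$. The ratio $r(h)/h=\inf_b(1+c(b)/h)/b$ is nonincreasing. Since $c$ is finite at some positive point, $r$ grows at most linearly. Hence $f$ is unbounded, and its other properties follow from $f'=1/r$.

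(2) The function $b\mapsto(h+c(b))/b$ is lower semicontinuous and tends to infinity at both ends of $(0,\infty)$. So it has a smallest minimizer. The affine function $h'\mapsto(h'+c(b(h)))/b(h)$ lies above $r$ and touches it at $h$. Thus $1/b(h)$ is a supergradient of the concave function $r$, which gives the remaining claims.

(3) For $P\ge0$ this is immediate from~\eqref{eq:rf}. For $P<0$, convexity gives $c(P)\ge r(0)P\ge r(h)P$.

(4) Let $h>0$, $b=b(h)$ and $P=h/r(h)$. From $h+c(b)=r(h)b$ we get $P\le b$ and $c(b)/b\le r(h)$. By convexity, $c(P)\le Pc(b)/b\le h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ql}]
Let $p\le f(z)$, and put
\[
h(t)=f^{-1}(f(z)-p+t),\qquad H=h(0).
\]
Then $h(p)=z$ and $h'(t)=r(h(t))$. For any schedule $\beta$, the product $s(t)h(t)$ is absolutely continuous. By the definition of $r$, almost everywhere
\[
\frac{d}{dt}\big(s(t)h(t)\big)=s(t)\Big(r(h(t))-\frac{h(t)}{\beta(t)}\Big)\le s(t)\,\frac{c(\beta(t))}{\beta(t)} .
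\]
Integrating over $[0,p]$ and using~\eqref{eq:utility} gives $u\le H$.

Equality holds for $\beta(t)=b(h(t))$. This is a valid schedule, because by Lemma~\ref{lem:basic}(2),
\begin{equation}\label{eq:survive}
\ln\frac1{s(p)}=\int_0^p\frac{dt}{b(h(t))}=\int_H^z\frac{r'(h)}{r(h)}\,dh=\ln\frac{r(z)}{r(H)}<\infty .
\end{equation}
This proves the first part. If $p>f(z)$, the first part shows that even the larger value $f^{-1}(p)$ yields utility at most $0$ under every schedule.
\end{proof}

Step (IV) uses the optimal schedule just found. By Corollary~\ref{cor:reduce}, the staking auction satisfies (VP), (IC) and (NPT).

\section{The Efficiency Theorem}\label{sec:eff}
Two things could make the auction inefficient. It maximizes $\sum_i f_i$, which can be far larger than liquid welfare, and it sometimes excludes bidders. We control both through the first-order condition of Step (II).

\subsection{Notation}
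Fix truthful reports. Let $s_i$ be the probability that bidder $i$ is served, and let $H_i=f_i^{-1}(f_i(z_i)-p_i)$ be her expected utility. Define
\[
\alpha_i=f_i'(z_i)=\frac1{r_i(z_i)}>0,\qquad A=\sum_i\alpha_iz_i .
\]
We will show that the optimum is at most $2A$ and that the auction obtains at least $A/e$.

\subsection{Proof}
\begin{lemma}\label{lem:foc}
For every $y\in\X$, we have $\sum_i\alpha_iv_i(y)\le A$. Furthermore, $p_i\le\alpha_iz_i$ for every $i$.
\end{lemma}
\begin{proof}
By concavity, the allocation $(1-\theta)x+\theta y$ gives bidder $i$ value at least $z_i+\theta(v_i(y)-z_i)$. So $\sum_if_i(z_i+\theta(v_i(y)-z_i))$ is maximized over $\theta\in[0,1]$ at $\theta=0$. Differentiating there gives the first claim.

Now let $y$ attain the maximum in Step (III). Concavity of the $f_j$ and the first claim give
\[
p_i\le\sum_{j\ne i}\alpha_j(v_j(y)-z_j)\le\alpha_i(z_i-v_i(y))\le\alpha_iz_i. \qedhere
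\]
\end{proof}

\begin{lemma}\label{lem:e}
Every bidder is served with probability $s_i\ge1/e$.
\end{lemma}
\begin{proof}
Drop the index $i$, and let $\phi(h)=h/r(h)$. Almost everywhere, $\phi'=1/r-\phi\,r'/r$. Since $p=\int_H^z dh/r(h)$, integration gives
\[
\int_H^z\phi(h)\,\frac{r'(h)}{r(h)}\,dh=p-\phi(z)+\phi(H)\le\phi(H),
\]
where the inequality is Lemma~\ref{lem:foc}. If $H>0$, then $\phi(h)\ge\phi(H)>0$ on $[H,z]$. Hence $\int_H^z r'/r\le1$, and~\eqref{eq:survive} gives $s\ge1/e$. If $H=0$, the integral above is zero. Then $r'=0$ almost everywhere on $[0,z]$, and $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with liquid welfare. Let $y\in\X$. Lemma~\ref{lem:basic}(3), with $h=z_i$ and $P=w_i(v_i(y))$, gives $w_i(v_i(y))\le\alpha_i(v_i(y)+z_i)$. Summing and applying Lemma~\ref{lem:foc}, we get $\OPT\le2A$. On the other side, concavity of $w_i$, Lemma~\ref{lem:e} and Lemma~\ref{lem:basic}(4) give
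\[
\sum_iw_i(s_iz_i)\ \ge\ \sum_is_iw_i(z_i)\ \ge\ \frac Ae\ \ge\ \frac{\OPT}{2e}.
\]
The first sum is the liquid welfare. For divisible goods, the second is the realized liquid welfare.

For Pareto-optimality, take any random outcome with expected values $z_i'$, expected utilities $u_i'$ and payments $P_i'$. Lemma~\ref{lem:basic}(3) gives $\alpha_iu_i'+\E[P_i']\le\alpha_i(z_i'+z_i)$. Applying Lemma~\ref{lem:foc} to each allocation in the support,
\begin{equation}\label{eq:po1}
\sum_i\alpha_iu_i'+\sum_i\E[P_i']\le2A .
\end{equation}
In the auction, $\E[P_i]\ge s_ip_i$ by~\eqref{eq:utility}. Also $p_i=f_i(z_i)-f_i(H_i)\ge\alpha_i(z_i-H_i)$ by concavity. Therefore $\alpha_iH_i+\E[P_i]\ge s_i\alpha_iz_i$, and
\begin{equation}\label{eq:po2}
\sum_i\alpha_iH_i+\sum_i\E[P_i]\ge A/e .
\end{equation}
All the weights are positive, so \eqref{eq:po1} and \eqref{eq:po2} imply $(2e)$-PO.
\end{proof}

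The auction solves $n+1$ concave maximization problems over $\X$. As with VCG, these can be hard, and one may restrict them to a tractable range. Suppose a fixed compact convex subset of $\X$ approximates every nonnegatively weighted welfare within a factor $\gamma$. Running the auction on that subset replaces the bound $2A$ by $(1+\gamma)A$ and changes nothing else, so the ratio is $(1+\gamma)e$. Exact (IC) requires exact maximization over the range.

\section{Indivisible Goods and Realized Liquid Welfare}\label{sec:lower}
We now prove Theorem~\ref{thm:lower}. All budgets are $1$, so (VP) and (NPT) force every payment into $[0,1]$.

\paragraph{Encoding a Common Decision.} We use a family of pairwise intersecting partitions, as in Nisan~\cite{nisan}. Let there be $k=2^d$ {\em alternatives}, each named by a string of $d$ bits. For each pair $i<j$ and each bit position, create two items labeled $0$ and $1$. This makes $m=n(n-1)d$ items. For an alternative $a$, put the item that matches the bit of $a$ into the bundle $S_i(a)$, and put the other item into $S_j(a)$. For distinct bidders,
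\[
S_i(a)\cap S_j(a')=\emptyset\quad\mbox{if and only if}\quad a=a' .
\]

Each bidder will have a set of {\em acceptable} alternatives, with distinct values that are all at least $1$. Her value for a bundle $S$ is the largest value of an acceptable $a$ with $S_i(a)\subseteq S$, and we say that she {\em wins} this $a$. If there is no such $a$, her value is $0$.

All winners win the same alternative. The liquid welfare of an assignment is the number $N$ of winners, and
\begin{equation}\label{eq:pairs}
\E[N]\le1+\sum_{i<j}\Pr[i\mbox{ and }j\mbox{ both win}] .
\end{equation}
If some alternative is acceptable to everyone, the optimum is $n$. It therefore suffices to find a random instance that has such an alternative, but in which any two bidders rarely both win.

\subsection{Universally Truthful Auctions}
We first prove Theorem~\ref{thm:lower}(2). Let $1/q\ge4$ be a power of two, and set $k=q^{-(n+1)}$, $\ell=qk$ and $\lambda=q^{-1/2}$. Each bidder independently draws a uniformly random list $t_i$ of $\ell$ distinct acceptable alternatives. Their values, in list order, are $2\ell,2\ell-2,\ldots,2$.

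The number of alternatives on all $n$ lists has mean $kq^n=1/q$. It is a sum of pairwise negatively correlated indicators, so by Chebyshev's inequality it is zero with probability at most $q$.

\begin{lemma}\label{lem:two}
In a deterministic auction satisfying (VP), (IC) and (NPT), two given bidders both win with probability at most $\sqrt q\,(\log_2k+4)$.
\end{lemma}
\begin{proof}
Call them $1$ and $2$, and fix the other lists. Let the {\em menu} $M_1(t_2)$ be the set of alternatives $a$ such that some report gives bidder $1$ a bundle containing $S_1(a)$. Define $M_2(t_1)$ likewise. Values differ by at least $2$ and payments by at most $1$. So by (IC), a bidder wins the first alternative on her list that lies in her menu, and wins nothing if there is none.

For each power of two $g\le k$, let $T_g=\{t_2: g\le|M_1(t_2)|<2g\}$. For a sequence $\sigma$ of alternatives, define
\[
R_g(\sigma)=\{a\notin\sigma:\ a\in M_1(t_2')\mbox{ for some }t_2'\in T_g\mbox{ that begins with }\sigma\}.
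\]
For any list $t_2$, let $\sigma_g$ be its shortest prefix with $|R_g(\sigma_g)|\le\lambda g$. The whole list qualifies, since $\lambda\ge2$. Suppose that $t_2\in T_g$ and that both bidders win $a$. There are three cases, according to the position of $a$ in $t_2$.

\paragraph{Case 1. $a$ comes after $\sigma_g$:} Then $a\in R_g(\sigma_g)$. Reveal a uniformly random $t_2$, not conditioned on $T_g$, until $\sigma_g$ is complete. Each alternative not yet seen appears later with probability at most $q$. So the expected number of members of $R_g(\sigma_g)$ on $t_2$ is at most $q\lambda g$. Given any $t_2\in T_g$, bidder $1$ wins a specified alternative with probability at most $1/g$, by symmetry. Summed over $g$, this case has probability at most $q\lambda(\log_2k+1)$.

\paragraph{Case 2. $a$ is the last entry of $\sigma_g$:} Then $t_2$ determines $a$, which lies on $t_1$ with probability $q$.

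\paragraph{Case 3. $a$ is an earlier entry of $\sigma_g$:} Let $\sigma$ be $\sigma_g$ without its last entry, and let $R=R_g(\sigma)$, so that $|R|>\lambda g$. Take any $a'\in R$, with witness $t_2'$. At the profile $(t_1,t_2')$, bidder $2$ has the same menu and the same list up to $a$, so she still wins $a$. If $a'$ preceded $a$ on $t_1$, then bidder $1$ would win something other than $a$ at this profile, which is impossible. Hence the first member of $M_1(t_2)\cup R$ on $t_1$ lies in $M_1(t_2)$. Given $t_2$, this has probability at most $|M_1(t_2)|/|R|\le2/\lambda$.

\medskip
Adding the three bounds proves the lemma.
\end{proof}

Choose $q$ with $\log(1/q)=O(\log(n/\epsilon))$ and $n^2\sqrt q\,(\log_2k+4)\le\epsilon/2$. In particular, $q\le\epsilon/4$. Averaging over the auction's coins, \eqref{eq:pairs} gives $\E[N]\le1+\epsilon/2$. Conditioned on the existence of a commonly acceptable alternative, $\E[N]\le(1+\epsilon/2)/(1-q)\le1+\epsilon$. Some instance meets this bound, and $m=n(n-1)\log_2k=O(n^3\log(n/\epsilon))$. This proves Theorem~\ref{thm:lower}(2).

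\subsection{Proof Sketch for Truthfulness in Expectation}
When (IC) holds only in expectation, menus consist of lotteries and the argument above fails. The proof of Theorem~\ref{thm:lower}(1) is in Appendix~\ref{app:lower}, and we outline it here.

With steeply decreasing values, a bidder's chance of winning an alternative hardly depends on which worse alternatives she accepts. Place alternatives on a line, and let two bidders rank them in opposite directions, so that they jointly accept an interval. If both win, one of them wins in the half of the interval that she likes less. We choose the length of the interval on a random scale. Given the other bidder's type, the auction must spread a bidder's probability over many possible scales, and little of it lands in her worse half.

For $n$ bidders, each pair gets its own coordinate. A bidder's better alternatives could now reveal the intervals in later coordinates. We prevent this by drawing a fresh interval for every setting of the earlier coordinates.

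\appendix
\section{Proof of Theorem~\ref{thm:lower}(1)}\label{app:lower}

\subsection{The Instance}
Let $G=\lceil5n^2/\epsilon\rceil$. Assign the pair $\{i,j\}$ to the {\em round} $\rho\in\{1,\ldots,n\}$ with $\rho\equiv i+j\pmod n$. A bidder belongs to at most one pair in each round.

An alternative $a$ has one coordinate $a_{ij}$ for each pair $i<j$. A coordinate in round $\rho$ ranges over $\{1,\ldots,L_\rho\}$, where
\[
\log_2L_\rho=G\,(2G+4+D_\rho)
\]
and $D_\rho$ is the total number of bits in the coordinates of earlier rounds. An alternative thus has $d=(nG)^{O(n)}$ bits, and $m=(n/\epsilon)^{O(n)}$. The {\em history} of $a$ at round $\rho$ is the tuple of its coordinates in earlier rounds. There are $2^{D_\rho}$ such histories.

\paragraph{Acceptable Alternatives.} For each pair $i<j$, and each history at that pair's round $\rho$, independently draw an integer interval $[I^-,I^+]\subseteq\{1,\ldots,L_\rho\}$. The possible intervals are those containing $2^h$ points for an integer $h\ge1$. Each such interval has probability proportional to $2^{-h/G}$.

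An alternative $a$ passes bidder $i$'s test for this pair if $a_{ij}\le I^+$, and it passes bidder $j$'s test if $a_{ij}\ge I^-$. Here the interval is the one drawn for the history of $a$. A bidder accepts $a$ if it passes all her tests. Choosing coordinates inside their intervals, round by round, always produces an alternative acceptable to everyone.

\paragraph{Values.} Each bidder ranks all $k=2^d$ alternatives lexicographically. She compares earlier rounds first, and within a round she compares her own pair's coordinate first. In coordinate $a_{ij}$ with $i<j$, bidder $i$ prefers small entries and bidder $j$ prefers large ones. The remaining comparisons are fixed arbitrarily.

Let $\mathrm{rk}_i(a)\in\{1,\ldots,k\}$ be the rank, with $k$ the best. Set $Q=2k$ and $\Gamma=4kQ$. An acceptable $a$ has value $\xi_{i,a}\Gamma^{\mathrm{rk}_i(a)}$, where the {\em multipliers} $\xi_{i,a}$ are independent and uniform on $\{1,\ldots,Q\}$. These values respect the ranking.

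\subsection{Bounding the Number of Winners}
The first lemma is an approximate form of an invariance property familiar from strategy-proof ordinal lotteries~\cite{gibbard}.

\begin{lemma}\label{lem:inv}
Fix the types of the bidders other than $i$. Consider two acceptable sets for $i$ that both contain $a$ and agree on all alternatives ranked above $a$. Let $y$ and $y'$ be her probabilities of winning $a$ with these sets, over her multipliers and the auction's coins. Then $y'\ge y-1/k$.
\end{lemma}
\begin{proof}
Fix all her multipliers except that of $a$, and let $\xi<Q$. Let $v$ be the valuation given by the first set with multiplier $\xi$ for $a$. Let $v'$ be given by the second set with multiplier $\xi+1$. The family $\mathcal F$ of bundles with which she wins $a$ is the same for both.

Write $\kappa=\mathrm{rk}_i(a)$. The difference $v'-v$ equals $\Gamma^\kappa$ on $\mathcal F$. It is zero on bundles with which she wins a better alternative. On all other bundles it is at most $Q\Gamma^{\kappa-1}$ in absolute value.

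Every payment is affordable for both types. Adding the two (IC) inequalities between them cancels the payments, and gives $\E_{v'}[(v'-v)(S)]\ge\E_v[(v'-v)(S)]$. Here $S$ is her bundle and the subscript is her report. Hence
\[
\Pr\nolimits_{v'}[S\in\mathcal F]\ge\Pr\nolimits_v[S\in\mathcal F]-2Q/\Gamma .
\]
Sum over $\xi=1,\ldots,Q-1$, divide by $Q$, and average over the other multipliers. We obtain $y'\ge y-1/Q-2Q/\Gamma=y-1/k$.
\end{proof}

Now fix a pair $i<j$ in round $\rho$, and write $L=L_\rho$ and $D=D_\rho$. Call an interval with $2^h$ points {\em bad} if $I^-+2^{h+G}-1>L$.

\begin{claim}\label{cl:bad}
Each interval drawn for this pair is bad with probability at most $2^{-D}/G$.
\end{claim}
\begin{proof}
Give each interval with $2^h$ points the weight $2^{-h/G}$. Those with $h=1$ already have total weight at least $L/4$. For each $h$, at most $2^{h+G}$ intervals are bad. The bad intervals therefore have total weight at most
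\[
2^G\sum_{h=1}^{\log_2L}2^{h(1-1/G)}\le4\cdot2^GL^{1-1/G}.
\]
Their probability is at most $2^{G+4}L^{-1/G}=2^{-G-D}\le2^{-D}/G$.
\end{proof}

Call $a$ {\em late for $i$} if $a_{ij}$ is in the upper half of the interval drawn for the history of $a$. Call it {\em late for $j$} if $a_{ij}$ is in the lower half.

\begin{lemma}\label{lem:late}
Bidder $i$ wins an alternative that is late for her with probability at most $5/G$. The same holds for bidder $j$.
\end{lemma}
\begin{proof}
By reflection, it suffices to treat $i$. Fix a history $\sigma$, and let $[I^-,I^+]$ be the pair's interval for $\sigma$. Condition on $I^-$, on all other intervals, and on the other bidders' multipliers. This fixes the types of all bidders except $i$. Let $\pi_h$ be the conditional probability that the interval has $2^h$ points. It is proportional to $2^{-h/G}$ over those $h\ge1$ with $I^-+2^h-1\le L$.

For each such $h$, let $Z_h$ be the set of alternatives with history $\sigma$ and
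\[
I^-+2^{h-1}\le a_{ij}<I^-+2^h .
\]
These sets are disjoint. When the interval has $2^h$ points, $Z_h$ is exactly the set of alternatives with history $\sigma$ that are late for $i$. Given this length, let $\mu_h$ be the probability that she wins a member of $Z_h$, and let $\nu_h$ be the probability that she wins any alternative with history $\sigma$.

Lengthen the interval from $2^h$ to $2^g$ points. Every newly acceptable alternative has history $\sigma$ and $a_{ij}\ge I^-+2^h$, so she ranks it below all of $Z_h$. Lemma~\ref{lem:inv} therefore applies to each acceptable member of $Z_h$. There are $2^{-D}k$ alternatives with history $\sigma$, so summing gives
\[
\nu_g\ge\sum_{h\le g}\mu_h-2^{-D}.
\]

If the interval with $2^h$ points is not bad, then each of $g=h,\ldots,h+G-1$ is possible and has $\pi_g\ge\pi_h/2$. Consequently,
\[
\sum_g\pi_g\nu_g+2^{-D}\ \ge\ \sum_h\mu_h\sum_{g\ge h}\pi_g\ \ge\ \frac G2\sum_{h\ \mathrm{not\ bad}}\pi_h\mu_h .
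\]
Remove the conditioning and apply Claim~\ref{cl:bad}. The probability that she wins a late alternative with history $\sigma$ is at most
\[
\frac2G\Big(\Pr[i\mbox{ wins an alternative with history }\sigma]+2^{-D}\Big)+\frac{2^{-D}}G .
\]
She wins at most one alternative. Summing over the $2^D$ histories therefore gives $5/G$.
\end{proof}

If $i$ and $j$ both win, they win the same alternative. Its coordinate $a_{ij}$ passes both tests, so it is late for one of them. By Lemma~\ref{lem:late}, this has probability at most $10/G$. Equation~\eqref{eq:pairs} now gives
\[
\E[N]\le1+5n^2/G\le1+\epsilon .
\]
Some instance in the support meets this bound, and every instance in the support has optimum $n$. This proves Theorem~\ref{thm:lower}(1).

\end{document}
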